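\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Lower bounds for the Calder\'on sum\\ without local integrability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Calder\'on sum of a generalized shift-invariant frame is known to dominate the lower frame bound when the generators satisfy an integrability or convergence condition. We study when such conditions can be dropped. First, we show that a set of translation parameters either forces the lower bound for all generators or carries frames with arbitrarily small Calder\'on sum. We decide which alternative holds for every set covered by finitely many geometric progressions and sets $b\N$. For the parameters $ba^n$, the bound holds precisely when no power of $a$ is an integer. Second, we determine all dilations of the plane for which the Calder\'on sum formula is valid, and all for which an orthonormal wavelet exists. Third, we show that the lower bound can fail for wave packet frames, and we find the dilation factors for which it does.
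\end{abstract}

\section{Introduction}

Write $T_cf(x)=f(x-c)$. A \emph{generalized shift-invariant (GSI) system} \cite{HLW,RS} is a family $\{T_{c_jk}g_j\}_{k\in\Z,j\in J}$, where $J$ is countable, $g_j\in L^2(\R)$, and the numbers $c_j>0$ need not be distinct. Its \emph{Calder\'on sum} is
\[
S(\gamma)=\sum_{j\in J}\frac1{c_j}|\hat g_j(\gamma)|^2,\qquad \hat g(\gamma)=\int g(x)e^{-2\pi i\gamma x}\,dx .
\]
For a frame with bounds $A$ and $B$ one always has $S\le B$ a.e. The companion estimate
\begin{equation}\label{eq:low}
A\le S(\gamma)\qquad\text{for a.e. }\gamma
\end{equation}
is classical for wavelet frames \cite{CS}, but false in general \cite{BR}. Christensen, Hasannasab and Lemvig \cite[Theorem 3.1]{CHL} proved \eqref{eq:low} when $\sum_j|\hat g_j|^2$ is locally integrable outside a closed null set. For frames this is equivalent to the local integrability condition (LIC). F\"uhr and Lemvig \cite{FL} replaced it by a weaker unconditional convergence property. We ask for which translation parameters no condition on the generators is needed at all.

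Our first contribution answers this question for the parameters that occur in wavelet analysis and in filter banks. Theorem~\ref{thm:main}, which contains the theorem of \cite{CHL}, reduces the question to a property of the set $\cC$ of parameters that we call regularity. Theorem~\ref{thm:class} then shows that if $\cC$ is covered by finitely many geometric progressions and sets $b\N$, the only obstruction to regularity is an infinite divisibility chain. In particular, \eqref{eq:low} holds for every GSI frame with $c_j\in\{ba^n\}_{n\in\Z}$ if and only if no power $a^n$, $n\ge1$, is an integer.

Our second contribution concerns wavelets in $L^2(\R^2)$. Bownik and Lemvig \cite{BL} conjectured that the Calder\'on sum of a Parseval wavelet frame is constant equal to one, and Bownik and Speegle \cite{BS} conjectured that orthonormal wavelets exist only when wavelet sets do. Van Velthoven and Voigtlaender \cite{VV} recently disproved both conjectures with the dilations $\diag(2a,1/2)$, $a\ge1$. We determine exactly the planar dilations for which each conjecture fails. This solves the two-dimensional case of the existence problem for orthonormal wavelets \cite[Problem 3.1]{BR2}.

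Our third contribution concerns wave packet frames with dilations $a^j$. In \cite{CHL} these are shown to violate the LIC, which leaves \eqref{eq:low} undecided. We prove that \eqref{eq:low} holds for all of them if and only if no power of $a$ is an integer.

Section~\ref{sec:pre} collects preliminaries. Section~\ref{sec:low} contains the results on GSI systems, and Sections~\ref{sec:plane} and~\ref{sec:wp} treat planar wavelets and wave packets. We do not obtain an arithmetic description of \emph{all} regular sets. Example~\ref{ex:primes} shows that the natural extension of Theorem~\ref{thm:class} to arbitrary sets is false. The wavelet problem in dimension three and higher also remains open.

Several ingredients come from earlier work. Averaging the frame inequality over translates goes back to Laugesen \cite{La} and to \cite{HLW}. F\"uhr and Lemvig \cite{FL} worked on the Bohr compactification and showed that their convergence property is automatic for independent dual lattices, which for $c_j=a^j$ means that $a$ is transcendental. Proposition~\ref{prop:unif} develops that idea. The hardest case, that of algebraic integers, needs a different mechanism (Section~\ref{sec:tors}). All our counterexamples rest on the partition of $\Z$ used by Bownik and Rzeszotnik \cite{BR}. Finally, Enstad and van Velthoven \cite{EV} proved the Calder\'on formula for arbitrary dilations under a localization assumption on the wavelet. We make no such assumption.

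\section{Preliminary results on periodic functions}\label{sec:pre}

We write $\N=\{1,2,\dots\}$. We will use the following upper bound, valid in every dimension.

\begin{thm}[{\cite[Proposition 4.1]{HLW}}]\label{thm:HLW}
The Calder\'on sum of a GSI system with Bessel bound $B$ is at most $B$ a.e.
\end{thm}

Let $M(w)$ denote the mean of a periodic function $w$. If $w\ge0$ has period $c$ and $u_R=R^{-1}\chi_{[0,R]}$, then
\begin{equation}\label{eq:box}
w*u_R\le(1+c/R)M(w).
\end{equation}
Given a GSI frame and $\|f\|=1$, the functions $w_j(x)=\sum_k|\langle T_xf,T_{c_jk}g_j\rangle|^2$ have period $c_j$. The frame inequality and Plancherel's theorem give
\begin{equation}\label{eq:wj}
A\le\sum_jw_j\le B,\qquad M(w_j)=\frac1{c_j}\int|\hat f|^2|\hat g_j|^2 .
\end{equation}

\begin{defn}
Let $\cC\subset(0,\infty)$. A \emph{$\cC$-family} is a countable family of measurable functions $w_j\ge0$ with periods $c_j\in\cC$ whose sum $W$ is essentially bounded. The set $\cC$ is \emph{regular} if $\essinf W\le\sum_jM(w_j)$ for every $\cC$-family.
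\end{defn}

The empty set is regular, and we always have $\sum_jM(w_j)\le\|W\|_\infty$. Adding up the functions with the same $c_j$ and convolving with $\frac12e^{-|x|}$ preserves $\sum_jM(w_j)$ and does not decrease $\essinf W$. So it suffices to test regularity on \emph{smooth} families: those with distinct $c_j$ and
\begin{equation}\label{eq:har}
w_j(x+t)\le e^{|t|}w_j(x)\qquad(x,t\in\R).
\end{equation}
Finite families cause no difficulty, so we index smooth families by $\N$ and put
\[
W_N=\sum_{j\le N}w_j,\qquad \tau_N=\sum_{j>N}w_j .
\]
We call $\cC$ \emph{uniform} if $\tau_N\to0$ uniformly for every smooth $\cC$-family. Finite unions of uniform sets are uniform. Bounded sets are uniform, because $w_j\le e^{c_j}M(w_j)$.

\begin{lem}\label{lem:union}
The union of a regular set and a uniform set is regular.
\end{lem}
\begin{proof}
Take a smooth family, and let $J'$ index the periods in the uniform set. By uniform convergence and \eqref{eq:box}, $\sum_{J'}w_j*u_R\le\sum_{J'}M(w_j)+\eps$ for large $R$. Now apply regularity to $\{w_j*u_R\}_{j\notin J'}$.
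\end{proof}

Given a smooth family, let $\Lambda\subset\R$ be a countable group containing all $1/c_j$. Let $K=\operatorname{Hom}(\Lambda,\R/\Z)$ be its compact dual, with normalized Haar measure. We write $L^\perp\subset K$ for the annihilator of a subgroup $L\subset\Lambda$. The maps $\iota(t)\colon\lambda\mapsto t\lambda$, $t\in\R$, are dense in $K$. Each $w_j$ extends to a continuous function on $K$ that has integral $M(w_j)$, is invariant under $(c_j^{-1}\Z)^\perp$, and satisfies $w_j(x+\iota t)\le e^{|t|}w_j(x)$.

\begin{lem}\label{lem:top}
Consider a smooth family with $W\ge A$ on $\R$, and let $\eps>0$.
\begin{enumerate}
\item[(i)] There are $N$ and a nonempty open set $O\subset K$ on which $\tau_N\le\eps$.
\item[(ii)] For every finite $Y\subset K$ there is $x\in K$ with $W>A-\eps$ on $x+Y$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $W$ is lower semicontinuous on $K$, so $B:=\sup_KW=\sup_\R W<\infty$. For (i), choose $N$ so that $O=\{W_N>B-\eps\}$ is nonempty. For (ii), note that $\{W>A-\eps\}$ is open and dense. Hence so is the intersection of finitely many of its translates.
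\end{proof}

\begin{lem}[{\cite{BR}, \cite[Lemma 4.4]{FL}}]\label{lem:cosets}
If $d_0<d_1<\cdots$ are positive and $d_{n+1}\in d_n\N$ for all $n$, then $d_0\Z$ is a disjoint union of cosets $t_n+d_n\Z$, $n\ge1$.
\end{lem}
\begin{proof}
Enumerate $d_0\Z$ and let $t_n$ be the first element outside the earlier cosets. It exists because these have total density less than one. Their union is $d_n\Z$-invariant, so it misses $t_n+d_n\Z$.
\end{proof}

\section{A lower bound of the Calder\'on sum for arbitrary generators}\label{sec:low}

We begin with the obstruction found in \cite{BR}. A \emph{tower} for $\cC$ is a sequence $0<d_0<d_1<\cdots$ with $d_{n+1}\in d_n\N$ and $\cC\cap d_n\N\ne\emptyset$ for all $n$.

\begin{ex}\label{ex:tower}
Suppose that $\cC$ has a tower, and let $0<\eps<1$. Passing to a subsequence, we may assume $\sum_{n\ge1}d_0/d_n<\eps$. By Lemma~\ref{lem:cosets}, sets of the form $X_n=t_n+[0,d_0)+d_n\Z$ partition $\R$. The function $\chi_{X_n}$ has a period $c_n\in\cC$ and mean $d_0/d_n$, so $\cC$ is not regular. If $\{g_{n,m}\}_m$ is an orthonormal basis of $L^2(X_n\cap[0,c_n))$, then $\{T_{c_nk}g_{n,m}\}$ is an orthonormal basis of $L^2(\R)$. By Parseval's identity, its Calder\'on sum is $\sum_nd_0/d_n<\eps$.
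\end{ex}

\begin{thm}\label{thm:main}
Let $\cC\subset(0,\infty)$.
\begin{enumerate}
\item[(i)] If $\cC$ is regular, then every GSI frame with lower bound $A$ satisfies $A\le S(\gamma)$ for almost every $\gamma$ at which
\[
\sum_{\{j:\,c_j\notin\cC\}}|\hat g_j(\gamma)|^2<\infty .
\]
In particular, \eqref{eq:low} holds whenever all $c_j$ belong to $\cC$.
\item[(ii)] If $\cC$ is not regular, then for every $\eps>0$ there is a GSI frame with all $c_j\in\cC$, lower bound $1$, and $S\le\eps$ a.e.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Let $J'=\{j:c_j\notin\cC\}$. If the claim fails, there is a set $\Omega$ of finite positive measure on which $S\le A'<A$ and $\sum_{J'}|\hat g_j|^2\le C<\infty$. Take $\hat f=|\Omega|^{-1/2}\chi_\Omega$ in \eqref{eq:wj}. Then $\sum_JM(w_j)\le A'$ and $\sum_{J'}c_jM(w_j)\le C$. By \eqref{eq:box},
\[
\sum_{j\notin J'}w_j*u_R\ge A-\sum_{j\in J'}M(w_j)-\frac CR .
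\]
The left side is the sum of a $\cC$-family, so regularity gives $A\le A'+C/R$. This is false for large $R$.

(ii) Take a $\cC$-family with $\essinf W-\sum_jM(w_j)=2\delta>0$, and a finite set $J_0$ with $\sum_{j\notin J_0}M(w_j)\le\eps\delta$. For $j\notin J_0$ put $v_j=\delta^{-1}w_j*u_R$. For large $R$, \eqref{eq:box} shows that the bounded function $\sum v_j$ is at least $1$, while $\sum M(v_j)\le\eps$. Define
\[
g_{j,n}(x)=c_j^{-1/2}v_j(x)^{1/2}e^{2\pi inx/c_j}\chi_{[0,c_j)}(x),\qquad n\in\Z .
\]
Parseval's identity gives $\sum_{k,n}|\langle f,T_{c_jk}g_{j,n}\rangle|^2=\int|f|^2v_j$ and $c_j^{-1}\sum_n|\hat g_{j,n}|^2=M(v_j)$. Summing over $j\notin J_0$ proves the claim.
\end{proof}

The choice $\cC=\emptyset$ in (i) recovers \cite[Theorem 3.1]{CHL}, with local integrability weakened to finiteness a.e. The next theorem, our main result, identifies the regular sets in a large class.

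\begin{thm}\label{thm:class}
Suppose that $\cC$ is covered by finitely many sets of the form $b\N$ or $\{ba^n\}_{n\in\Z}$, where $b>0$ and $a>1$. Then $\cC$ is regular if and only if it has no tower. A finite union of progressions $\{b_ia_i^n\}_{n\in\Z}$ is regular if and only if no $a_i^n$, $n\ge1$, is an integer.
\end{thm}

The proof occupies the rest of this section.

\subsection{Uniform sets}

\begin{prop}\label{prop:unif}
The following sets are uniform:
\begin{enumerate}
\item[(i)] every subset of $b\N$ without a tower;
\item[(ii)] every set $\{1/|\nu_n|\}_{n\in I}$ with $I\subset\N$ and $0\ne\nu_n\in\theta^{-n}G$, where $G\subset\R$ is a finitely generated group and $\theta\in\R$ is not an algebraic integer.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a smooth family and $\eps>0$.

(i) We may assume $b=1$. For $d\in\N$ put $\eta_d=\eps2^{-d}e^{-d}$, and choose $x_d\in\R$ and $N_d$ with $W_{N_d}(x_d)>\sup W-\eta_d$. With $Q_d=c_1\cdots c_{N_d}$ we have $\tau_{N_d}\le\eta_d$ on $x_d+Q_d\Z$. Let
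\[
J_d=\{j:\gcd(c_j,Q_d)\text{ divides }d\}.
\]
Consider finitely many indices $j\in J_d$ with $j>N_d$, and let $\ell$ be the least common multiple of their periods. Then $\gcd(\ell,Q_d)$ divides $d$. The sum of these $w_j$ is therefore at most $\eta_d$ on $x_d+Q_d\Z+\ell\Z\supset x_d+d\Z$. By \eqref{eq:har},
\[
\sum_{j\in J_d,\ j>N_d}w_j\le\eps2^{-d}\quad\text{on }\R .
\]
It remains to show that finitely many $J_d$ cover $\N$, for then $\tau_N\le\eps$ for large $N$. If not, choose $j_n\notin J_1\cup\dots\cup J_n$. Along a diagonal subsequence, $\gcd(c_{j_n},k!)$ is eventually a constant $e_k$ for each $k$. We have $e_k\mid e_{k+1}$. As there is no tower, $e_k$ has a fixed value $d$ for all large $k$. Taking $k\ge Q_d$, we find $j_n\in J_d$ for all large $n$ in the subsequence, a contradiction.

(ii) Let $\Lambda$ be the $\Z[1/\theta]$-module generated by $G$, and $\Lambda_n=\theta^{-n}\Lambda$. By Krull's intersection theorem, $\bigcap_n\Lambda_n$ is annihilated by an element of $1+\theta^{-1}\Z[1/\theta]$. This real number is nonzero since $\theta$ is not an algebraic integer, so $\bigcap_n\Lambda_n=\{0\}$. Hence the increasing union of the groups $\Lambda_n^\perp$ is dense in $K$. For the set $O$ of Lemma~\ref{lem:top}(i), compactness gives $O+\Lambda_n^\perp=K$ for some $n$. All but finitely many $w_j$ are $\Lambda_n^\perp$-invariant, so $\tau_N\le\eps$ on $K$ for large $N$.
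\end{proof}

\subsection{Averaging over finite subgroups}\label{sec:tors}

Let $\omega=(\omega_1,\dots,\omega_r)\in\R^r$ have rationally independent entries, let $q\in\N$, and put
\[
\Lambda=\Z[1/q]\,\omega_1+\dots+\Z[1/q]\,\omega_r .
\]
Each $\lambda\in\Lambda$ equals $\vec\lambda\cdot\omega$ for a unique $\vec\lambda\in\Q^r$. The \emph{direction} of $\lambda\ne0$ is the point $\R\vec\lambda$ of the projective space of $\R^r$, and such points are called \emph{rational}.

\begin{prop}\label{prop:tors}
Suppose that $1/c\in\Lambda$ for all $c\in\cC$. Then $\cC$ is regular in each of the following cases:
\begin{enumerate}
\item[(i)] $q=1$;
\item[(ii)] no sequence of distinct numbers $1/c$, $c\in\cC$, has directions converging to a rational direction.
\end{enumerate}
\end{prop}

Fix a smooth $\cC$-family with $A\le W\le B$ on $\R$, and put $m=\sum_jM(w_j)$. We must show that $A\le m$. The difficulty is that $W\ge A$ is known only on a dense subset of $K$, which may be null. By Lemma~\ref{lem:top}(ii), however, this bound survives averaging over finite subgroups.

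For a subgroup $L\subset\Lambda$ let $P_Lh(x)=\int_{L^\perp}h(x+y)\,dy$. This positive operator retains exactly the Fourier coefficients of $h$ at the points of $L$. An \emph{axis} is a subgroup $\Lambda\cap\Q\lambda$ with $0\ne\lambda\in\Lambda$.

\begin{lem}\label{lem:comp}
Let $\rho,\rho',g$ be nonnegative continuous functions on $K$ with $\int\rho'=1$. Suppose that $P_L\rho'\le P_L\rho$ for every axis $L$, and that $\tau_N\rho\le g$ for some $N$. Then
\[
A\le\int_KW\rho'+\int_Kg .
\]
\end{lem}
\begin{proof}
For a prime $p\nmid q$ we have $\Lambda/p\Lambda\cong\mathbb F_p^r$, so $Y_p=(p\Lambda)^\perp$ is finite. Approximation by trigonometric polynomials shows that $P_{p\Lambda}\varphi\to\int\varphi$ uniformly as $p\to\infty$, for each continuous $\varphi$.

Let $h=\rho-\rho'$. Then $P_Lh\ge0$ for every axis $L$ and, by integration, for $L=\{0\}$. Choose a real trigonometric polynomial $h_0$ with $\|h-h_0\|_\infty\le\eps$, and let $Z\subset\Lambda$ be its finite spectrum. Take $p$ so large that the nonzero elements of $Z$ stay nonzero, and the independent pairs in $Z$ stay independent, modulo $p$.

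Put $L_j=c_j^{-1}\Z+p\Lambda$. Its image in $\mathbb F_p^r$ has dimension at most one. Hence $Z\cap L_j=Z\cap L$, where $L$ is an axis or $\{0\}$. Thus $P_{L_j}h_0=P_Lh_0$, and so $P_{L_j}h\ge-2\eps$ for \emph{every} $j$. Since $w_j$ is invariant under $L_j^\perp\subset Y_p$,
\[
P_{p\Lambda}(w_jh)=P_{p\Lambda}(w_jP_{L_j}h)\ge-2\eps P_{p\Lambda}w_j .
\]
Summing over $j>N$ gives $P_{p\Lambda}(\tau_N\rho')\le P_{p\Lambda}g+2\eps B$. At a point $x$ with $W>A-\eps$ on $x+Y_p$ we obtain
\[
(A-\eps)P_{p\Lambda}\rho'(x)\le P_{p\Lambda}(W_N\rho'+g)(x)+2\eps B .
\]
Let $p\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tors}]
Let $\eta>0$. By Lemma~\ref{lem:top}(i) there are $N_1$ and a continuous probability density $\phi_1$ on $K$ with $\tau_{N_1}\phi_1\le\eta\phi_1$. Fix a real trigonometric polynomial within $1/8$ of $\phi_1$, and let $Z$ be its set of nonzero frequencies.

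In each case we will specify a function $\kappa\ge0$ on $\R$ with $0<C_\kappa:=\int e^{|t|}\kappa(t)\,dt<\infty$. We then choose $N_2\ge N_1$ and a continuous probability density $\phi_2$ with $\tau_{N_2}\phi_2\le(\eta/C_\kappa)\phi_2$, and set
\[
\rho_2(x)=\int\phi_2(x-\iota t)\kappa(t)\,dt,\qquad
g_2(x)=\frac\eta{C_\kappa}\int\phi_2(x-\iota t)e^{|t|}\kappa(t)\,dt .
\]
By \eqref{eq:har} we have $\tau_{N_2}\rho_2\le g_2$, and $\int g_2=\eta$.

(i) If an axis $L$ misses $Z$, then $P_L\phi_1\ge3/4$. The finitely many other axes have the form $L=\lambda\Z$. Take $R\ge1/|\lambda|$ for all of them, and $\kappa=2u_R$. The path $\iota([0,R])$ winds at least once around the circle $K/L^\perp$, so
\[
P_L\rho_2\ge\frac{2\lfloor R|\lambda|\rfloor}{R|\lambda|}\ge1 .
\]
Lemma~\ref{lem:comp} with $\rho'=1$, $\rho=2\phi_1+\rho_2$ and $g=2\eta\phi_1+g_2$ gives $A\le m+3\eta$.

(ii) A vector $v\in\R^r$ defines the element $\lambda\mapsto v\cdot\vec\lambda$ of $K$. In this way $\R^r$ acts on $K$, and $t\omega$ acts as $\iota(t)$. We represent directions by unit vectors $\xi$, and write $H_\xi$ for the hyperplane orthogonal to $\xi$. Let $\mu_R$ be the centered Gaussian measure on $\R^r$ with covariance $R^2I$, and $\mu_R^\xi$ its projection to $H_\xi$. Convolution with these measures multiplies the Fourier coefficient at $\lambda$ by $\exp(-2\pi^2R^2s^2)$, where $s=|\vec\lambda|$ and $s=\operatorname{dist}(\vec\lambda,\R\xi)$, respectively.

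A rational direction $\xi$ satisfies $\xi\cdot\omega\ne0$. Together with the hypothesis, this shows that the directions of the elements of $Z$ have a compact neighborhood $\Sigma$ with two properties: $|\xi\cdot\omega|\ge\delta>0$ on $\Sigma$, and only finitely many $1/c_j$ have their direction in $\Sigma$. Increase $N_1$ so that none with $j>N_1$ does. Now fix $R$ so large that
\[
W_{N_1}*\mu_R\le m+\eta,\qquad\phi_1*\mu_R\le\tfrac32,\qquad\phi_1*\mu_R^\xi\ge\tfrac12\quad\text{for all }\xi\notin\Sigma .
\]
Put $\kappa(t)=R^{-1}|\omega|\exp(-\delta^2t^2/2R^2)$. We claim that every continuous $H_\xi$-invariant function $w\ge0$ satisfies
\begin{align}
w*\mu_R&\le2\,(w\phi_1)*\mu_R&&\text{if }\xi\notin\Sigma,\label{eq:a}\\
w*\mu_R(x)&\le\int w(x+\iota t)\kappa(t)\,dt&&\text{if }\xi\in\Sigma.\label{eq:b}
\end{align}
For \eqref{eq:a}, note that $(w\phi_1)*\mu_R^\xi\ge w/2$, and convolve with the Gaussian along $\xi$. For \eqref{eq:b}, note that $w(x+v)=w(x+\iota t)$ with $t=(v\cdot\xi)/(\omega\cdot\xi)$. When $v$ has distribution $\mu_R$, the density of $t$ is at most $\kappa$.

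Applying \eqref{eq:a} to each $w_j$ with $j>N_1$, we get
\[
W*\mu_R\le m+\eta+2(\tau_{N_1}\phi_1)*\mu_R\le m+4\eta .
\]
Set $\rho'=\phi_2*\mu_R$ and $\rho=2\phi_1\rho'+\rho_2$. Then $\int W\rho'\le m+4\eta$ and $\int\phi_1\rho'\le3/2$. Let $L$ be an axis with direction $\xi$. A continuous $L^\perp$-invariant function $w\ge0$ is $H_\xi$-invariant. Integrating \eqref{eq:a} or \eqref{eq:b} against $\phi_2$ therefore yields $\int w\rho'\le\int w\rho$. As $w$ is arbitrary, $P_L\rho'\le P_L\rho$. Lemma~\ref{lem:comp} with $g=2\eta\phi_1\rho'+g_2$ gives $A\le m+8\eta$.

In both cases $\eta$ is arbitrary, so $A\le m$.
\end{proof}

\subsection{Progressions and towers}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
We first show that a finite union of progressions $\{ba^n\}_{n\in\Z}$ is regular if none of the ratios $a$ has an integer power. The parts with $n\le0$ are bounded. If $a$ is not an algebraic integer, the part with $n\ge1$ is uniform by Proposition~\ref{prop:unif}(ii). By Lemma~\ref{lem:union} we may thus assume that $n\ge1$ and that all ratios are algebraic integers.

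Choose a basis $\omega$ of the sum of the $\Q$-spaces $b^{-1}\Q(a)$. The norm $N(a)$ is divisible by $a$ in $\Z[a]$, so all numbers $b^{-1}a^{-n}$ lie in $\Lambda$ for a suitable $q$. Consider one progression. If all conjugates of $a$ had the same modulus, then $a^{\deg a}=|N(a)|$ would be an integer. So there are embeddings $\sigma,\sigma'$ of $\Q(a)$ into $\mathbb C$ with $|\sigma(a)|>|\sigma'(a)|$, and
\[
\sigma(a^{-n})/\sigma'(a^{-n})\to0 .
\]
Every limit direction of $a^{-n}$ in $\Q(a)\otimes\R$ therefore lies in the kernel of the real-linear extension of $\sigma$. This kernel contains no nonzero element of $\Q(a)$. Hence no limit direction of $b^{-1}a^{-n}$ is rational, and Proposition~\ref{prop:tors}(ii) applies.

Now let $\cC$ be as in the theorem, without a tower. Its intersections with the sets $b\N$ are uniform by Proposition~\ref{prop:unif}(i). If $a^s\in\N$, then $\cC$ meets $\{ba^n\}$ in a bounded set, since infinitely many positive exponents in one class modulo $s$ would form a tower. The first part of the proof and Lemma~\ref{lem:union} show that $\cC$ is regular. Both converse statements follow from Example~\ref{ex:tower}.
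\end{proof}

The covering assumption cannot be omitted, even for rational parameters.

\begin{ex}\label{ex:primes}
Choose disjoint sets $\Pi_n$ of $2^n$ odd primes, and increasing powers of two $d_n\ge(\max\Pi_n)^2$. Let $\cC=\{d_n/p:n\ge1,\ p\in\Pi_n\}$. If $d_n/p\in d\N$, then $d$ is rational and $p$ divides its denominator. So each $d$ divides only finitely many elements of $\cC$, and there is no tower.

Write $\Z$ as a disjoint union of cosets $t_n+d_n\Z$. Put $X_n=t_n+[0,1)+d_n\Z$, and let $w_{n,p}$ be $2^{-n}$ times the indicator of $t_n+[0,1)+(d_n/p)\Z$. For distinct $p,p'\in\Pi_n$, the lattices $(d_n/p)\Z$ and $(d_n/p')\Z$ meet in $d_n\Z$, and distinct points of their union are at least $d_n/(pp')\ge1$ apart. Hence
\[
\chi_{X_n}\le\sum_{p\in\Pi_n}w_{n,p}\le\chi_{X_n}+2^{-n},
\]
so $1\le W\le2$. The means add up to at most $\sum_n1/\max\Pi_n<1$. Thus $\cC$ is not regular.
\end{ex}

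\section{Wavelet systems in the plane}\label{sec:plane}

Let $\Delta\in GL_2(\R)$, $\Theta=\Delta^T$ and $\delta=|\det\Delta|$. The wavelet system of $\psi\in L^2(\R^2)$ is
\[
\psi_{j,k}(x)=\delta^{-j/2}\psi(\Delta^{-j}x-k),\qquad j\in\Z,\ k\in\Z^2,
\]
and its Calder\'on sum is $S(\gamma)=\sum_j|\hat\psi(\Theta^j\gamma)|^2$. Other translation lattices reduce to $\Z^2$ by a linear change of variables. Replacing $\Delta$ by $\Delta^{-1}$ does not change the system.

We call $\Delta$ \emph{hyperbolic} if its eigenvalues satisfy $|\alpha|>1>|\beta|$. We call it \emph{exceptional} if, in addition, $\Theta$ has an eigenvector in $\Z^2$ whose eigenvalue $\mu$ satisfies $\mu^n\in\N$ for some $n\in\Z\setminus\{0\}$.

\begin{thm}\label{thm:plane}
\begin{enumerate}
\item[(i)] If $\Delta$ is not exceptional, then every wavelet frame with bounds $A$ and $B$ satisfies $A\le S\le B$ a.e.
\item[(ii)] If $\Delta$ is exceptional, then for every $\eps>0$ there is an orthonormal wavelet basis with $S\le\eps$ a.e.
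\end{enumerate}
\end{thm}

\begin{proof}[Proof of \textup{(i)}]
The upper bound is Theorem~\ref{thm:HLW}. Suppose that $S\le A'<A$ on a set $\Omega$ of positive measure. We may assume that $\Omega$ has diameter less than one. If $\delta\ne1$, we may also assume that the sets $\Theta^j\Omega$ are disjoint: restrict $\Omega$ to a thin shell $r<|\ell(\gamma)|<r'$, where $\ell$ is a complex linear form with $\ell\Theta=\mu\ell$ and $|\mu|\ne1$. Let
\[
\hat f=|\Omega|^{-1/2}\chi_\Omega,\qquad w_j(x)=\sum_k|\langle T_xf,\psi_{j,k}\rangle|^2 .
\]
Then $A\le\sum_jw_j\le B$. The mean of $w_j$ is $m_j=|\Omega|^{-1}\int_\Omega|\hat\psi(\Theta^j\gamma)|^2d\gamma$, so $\sum_jm_j\le A'$. By the choice of $\Omega$, also $\sum_j\delta^jm_j<\infty$. We will reach a contradiction by proving $A\le\sum_jm_j$.

\smallskip\emph{Step 1: reduction to a line.}
The function $w_j$ is the periodization over $\Delta^j\Z^2$ of $|\langle T_xf,\psi_{j,0}\rangle|^2$. It is therefore a trigonometric polynomial whose frequencies lie in $\Theta^{-j}\Z^2$ and in the open unit disc. Let $n_j$ be the number of such points. Since $w_j\ge0$, we have $w_j\le n_jm_j$. The successive minima $s_j\le s_j'$ of the lattice $\Theta^{-j}\Z^2$ satisfy
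\[
s_js_j'\asymp\delta^{-j},\qquad n_j\lesssim\max(1,1/s_j)\max(1,1/s_j').
\]
Let $J_0=\{j:s_j<1\le s_j'\}$. For $j\notin J_0$ we have
\begin{equation}\label{eq:count}
n_j\lesssim1+\delta^j,
\end{equation}
so $\sum_{j\notin J_0}w_j$ converges uniformly. For $j\in J_0$, the function $w_j$ is a $1$-periodic function of $\lambda_j\cdot x$. Here $\lambda_j=\Theta^{-j}k_j$ is a shortest lattice vector, $k_j\in\Z^2$ is primitive, and
\begin{equation}\label{eq:short}
|\lambda_j|\lesssim\min(1,\delta^{-j}).
\end{equation}

It suffices to find $v\in\R^2$ such that the numbers $\nu_j=\lambda_j\cdot v$, $j\in J_0$, are nonzero and $\{1/|\nu_j|\}$ is regular. Indeed, convolve all $w_j$ with $u_R\otimes u_R$. For large $R$, the sum over $j\notin J_0$ is then at most $\sum_{j\notin J_0}m_j+\eps$. The remaining terms, restricted to the line $t\mapsto tv$, have periods $1/|\nu_j|$ and means $m_j$. Regularity gives $A\le\sum_jm_j+\eps$.

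\smallskip\emph{Step 2: matrices that are not hyperbolic.}
Suppose that $\Theta^{-j}$ is bounded on one of the half-lines $j\ge0$ and $j\le0$. Then $s_j'\lesssim1$ on that half-line and $s_j\gtrsim1$ on the other. So \eqref{eq:count} holds for all $j$, the whole series converges uniformly, and $A\le\sum_jm_j$. This is the lattice counting case of \cite{BL}. The only other possibility is $\Theta=\pm(I+N)$ with $N^2=0$. Then all $\lambda_j$ lie in the finitely generated group $\Z^2+N\Z^2$, and Proposition~\ref{prop:tors}(i) applies for any $v$ with all $\nu_j\ne0$.

\smallskip\emph{Step 3: hyperbolic matrices.}
Let $U_\alpha,U_\beta$ be the eigenlines of $\Theta$. Let $p_\alpha,p_\beta$ be nonzero real linear forms with $p_\mu\Theta=\mu p_\mu$, so that $\ker p_\beta=U_\alpha$ and $\ker p_\alpha=U_\beta$. As $j\to+\infty$ in $J_0$, we have $|p_\beta k_j|\lesssim|\beta|^j\to0$. Hence the line $\R k_j$ tends to $U_\alpha$, and if $U_\alpha$ is rational, then $k_j$ is eventually constant up to sign. The same holds with $U_\beta$ as $j\to-\infty$.

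If both eigenlines are rational, take any $v$ with all $\nu_j\ne0$. All but finitely many periods lie in two geometric progressions with ratios $|\alpha|$ and $1/|\beta|$. Neither ratio has an integer power, so Theorem~\ref{thm:class} applies.

Otherwise choose $\mu\in\{\alpha,\beta\}$ such that $p=p_\mu$ is injective on $\Z^2$. Let $v$ represent $p$, and put $G=p(\Z^2)$. Then
\[
\nu_j=\mu^{-j}p(k_j)\ne0 .
\]
If $\mu$ is an algebraic unit, the $\nu_j$ lie in a finitely generated group, and Proposition~\ref{prop:tors}(i) applies. If $\mu$ is not an algebraic integer, the periods with $j>0$ form a uniform set by Proposition~\ref{prop:unif}(ii). The same is true for $1/\mu$ and $j<0$. By Lemma~\ref{lem:union}, and after inverting $\Theta$ if necessary, it remains to treat the indices $j>0$ when $\mu$ is an algebraic integer but not a unit.

If $U_\alpha$ is rational, then $\mu=\alpha$, the periods eventually lie in one geometric progression, and Theorem~\ref{thm:class} applies again. So assume that $U_\alpha$ is irrational.

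\smallskip\emph{Step 4: no rational limit direction.}
Let $F=\Q(\mu)$, and let $V\subset\R$ be the $F$-span of $G$. With $q=|N(\mu)|$, the $\nu_j$ lie in the $\Z[1/q]$-span of a $\Q$-basis of $V$. We verify condition (ii) of Proposition~\ref{prop:tors}. Suppose that, along a sequence $j\to\infty$, the direction of $\nu_j$ in $V\otimes\R$ tends to that of some nonzero $\nu\in V$.

If $\dim_FV=2$, then $V\cong F\otimes_\Q\Q^2$, and $\nu_j$ corresponds to $\mu^{-j}\otimes k_j$. The limit direction is spanned by a tensor $\xi\otimes e$ with $e\in U_\alpha$. It is not rational, because $U_\alpha$ is not.

Hence $\dim_FV=1$. Rescaling $p$, we may assume $\nu=1$ and $V=F$. No power of $\mu$ is rational. For if $\mu^s\in\Q$, restrict to one class $j\equiv i\pmod s$. Then $\nu_j$ has the direction of $\mu^{-i}p(k_j)$, the image of $k_j$ under a fixed injective rational map, and the limit is irrational. It follows, as in the proof of Theorem~\ref{thm:class}, that the conjugates of $\mu$ do not all have the same modulus.

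For each embedding $\sigma$ of $F$, extend $\sigma\circ p$ from $\Z^2$ to a real-linear map $p^\sigma\colon\R^2\to\mathbb C$. Convergence of the directions gives $\sigma(\nu_j)/\nu_j\to1$, so
\begin{equation}\label{eq:conj}
|p^\sigma k_j|\sim|\nu_j|\,|\sigma(\mu)|^j .
\end{equation}
Either $p^\sigma$ does not vanish on $U_\alpha$, and then $|p^\sigma k_j|\asymp|k_j|$, or it is a nonzero multiple of $p_\beta$. Since the moduli $|\sigma(\mu)|$ differ, the second case occurs for some $\sigma$. Thus $U_\alpha$ has algebraic slope. Roth's theorem \cite{Roth} now gives $|k|\,|p_\beta k|\ge c_\eps|k|^{-\eps}$ for all nonzero $k\in\Z^2$ and all $\eps>0$. As $|k_j|\asymp|p_\alpha k_j|\lesssim|\alpha|^j$, we get
\[
|p_\alpha\lambda_j|\,|p_\beta\lambda_j|\ge\delta^{-j}e^{-o(j)} .
\]
By \eqref{eq:short}, this forces $\delta=1$, and both factors on the left are $e^{o(j)}$. Consequently
\[
|\nu_j|=e^{o(j)},\qquad|k_j|=|\alpha|^{j+o(j)},\qquad|p_\beta k_j|=|\alpha|^{-j+o(j)} .
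\]
By \eqref{eq:conj}, every conjugate of $\mu$ has modulus $|\alpha|^{\pm1}$. So $|N(\mu)|=|\mu|^s$ for some $s\in\Z$, and $s\ne0$ because $\mu$ is not a unit. Then $\mu^{2s}$ is rational, a contradiction.
\end{proof}

The proof of (ii) extends the construction given in \cite{VV} for $\diag(2a,1/2)$.

\begin{proof}[Proof of \textup{(ii)}]
After inverting $\Theta$ if necessary and changing the basis of $\Z^2$, we may assume that $\Theta e_1=\alpha e_1$ and $\alpha^m\in\N$ with $m\ge1$. Let $(s,1)$ be an eigenvector for $\beta$, and write $\gamma=\eta_1e_1+\eta_2(s,1)$. Fix $j_0\ge m$ and put
\[
I=\{\eta_2:|\beta|^{1-j_0}<2|\eta_2|\le|\beta|^{-j_0}\}.
\]
The sets $\beta^jI$ tile $\R$ for $j\in\Z$, and they tile $[-\frac12,\frac12]$ for $j\ge j_0$.

Partition $\R$ into intervals $Q$ of length $|\alpha|^{-i(Q)}$, where each value $i(Q)\in\{0,\dots,m-1\}$ occurs infinitely often. Partition $\{j\ge j_0\}$ into infinite sets $J_Q\subset i(Q)+m\N$. By Lemma~\ref{lem:cosets}, $\alpha^{i(Q)}\Z$ is a disjoint union of cosets $t_j+\alpha^j\Z$, $j\in J_Q$. For $j\in J_Q$ let $L_j=|\alpha|^{j-i(Q)}\in\N$, and define
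\[
\widehat{\psi^{(j)}}(\Theta^j\gamma)=L_j^{-1/2}e^{-2\pi it_j\eta_1}\chi_Q(\eta_1)\chi_I(\eta_2),\qquad\psi=\sum_{j\ge j_0}\psi^{(j)} .
\]
The horizontal sections of the support of $\widehat{\psi^{(j)}}$ are intervals of length $L_j$. Hence
\[
\sum_{l\in\Z^2}|\widehat{\psi^{(j)}}(\gamma+l)|^2=\chi_{\beta^jI+\Z}(\gamma_2).
\]
So $\|\psi\|=1$, and the supports are disjoint modulo $\Z^2$. This disjointness implies that $\sum_k|\langle f,\psi_{n,k}\rangle|^2=\sum_j\sum_k|\langle f,\psi^{(j)}_{n,k}\rangle|^2$ for all $f$ and $n$.

The Fourier transform of $\psi^{(j)}_{j,k}$ is
\[
\Bigl(|Q|^{-1/2}e^{-2\pi i(t_j+\alpha^jk_1)\eta_1}\chi_Q(\eta_1)\Bigr)\Bigl(|\beta|^{j/2}e^{-2\pi i(k_2+sk_1)\beta^j\eta_2}\chi_I(\eta_2)\Bigr).
\]
For fixed $j$ and $k_1$, the second factors form a Parseval frame for $L^2(I)$. As $j\ge j_0$ and $k_1$ vary, the first factors form an orthonormal basis of $L^2(\R)$. So these functions are a Parseval frame for $L^2$ of the strip $\{\eta_2\in I\}$, whose dilates tile the plane. Thus $\{\psi_{n,k}\}$ is a Parseval frame of unit vectors, that is, an orthonormal basis. Finally, on $Q\times I$ we have $S=\sum_{j\in J_Q}L_j^{-1}\le\sum_{j\ge j_0}|\alpha|^{m-j}$, which is at most $\eps$ for large $j_0$.
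\end{proof}

A \emph{wavelet set} tiles $\R^2$ both under the powers of $\Theta$ and under $\Z^2$, and its indicator is the Fourier transform of an orthonormal wavelet. For $\delta>1$, Ionascu and Wang \cite{IW} proved that a wavelet set exists if and only if $\Theta$ has no eigenvector in $\Z^2$ with eigenvalue of modulus less than one. We also use that $\sum_j|g(\Theta^j\gamma)|^2=1$ a.e.\ with $g\in L^2$ is possible only if $\delta\ne1$, see \cite{LSST}.

\begin{cor}\label{cor:exist}
Let $\delta\ge1$. The following are equivalent:
\begin{enumerate}
\item[(a)] there is an orthonormal wavelet basis for $\Delta$;
\item[(b)] there is a wavelet frame for $\Delta$;
\item[(c)] $\Delta$ is exceptional, or $\delta>1$ and $\Theta$ has no eigenvector in $\Z^2$ with eigenvalue of modulus less than one.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~\ref{thm:plane}(ii) and \cite{IW}, (c) implies (a), and (a) implies (b). Assume (b), with $\Delta$ not exceptional. Then $A\le S\le B$, and the choice $g=\hat\psi/\sqrt S$ shows that $\delta>1$.

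Suppose that, after a change of basis of $\Z^2$, we have $\Theta e_1=\beta e_1$ with $|\beta|<1$. Then $\Theta^j[-R,R]^2$ lies in the strip $|\gamma_2|\le|\alpha|^jR$. The Bessel bound gives $\sum_l|\hat\psi(\cdot+l)|^2\le B$, so the integral of $|\hat\psi|^2$ over this strip is at most $2B|\alpha|^jR$. Integrating $S$ over $[-R,R]^2$, we find
\[
4AR^2\le\|\psi\|^2\sum_{j\ge0}\delta^{-j}+2BR\sum_{j<0}|\beta|^{-j},
\]
which is false for large $R$.
\end{proof}

For example, $\diag(a,1/a)$ with $a>1$ admits an orthonormal wavelet if a power of $a$ is an integer, and no wavelet frame otherwise.

\section{Wave packet systems}\label{sec:wp}

Let $E_df(x)=e^{2\pi idx}f(x)$ and $D_af(x)=a^{-1/2}f(x/a)$. For $a>1$, $b>0$ and real numbers $d_m$, we consider the wave packet system
\begin{equation}\label{eq:wp}
\{D_{a^j}T_{bk}E_{d_m}\psi\}_{j,k,m\in\Z},\qquad S(\gamma)=\frac1b\sum_{j,m}|\hat\psi(a^j\gamma-d_m)|^2 .
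\end{equation}
It is a GSI system with parameters $a^jb$. By \cite[Section 6]{CHL}, no frame of this form satisfies the LIC.

\begin{thm}\label{thm:wp}
If no power $a^n$, $n\ge1$, is an integer, then every frame of the form \eqref{eq:wp} satisfies \eqref{eq:low}. Otherwise, for every $\eps\in(0,1)$ there is such a frame with bounds $1-\eps$ and $1+\eps$ and with $S\le\eps$ a.e.
\end{thm}
\begin{proof}
The first statement follows from Theorems~\ref{thm:main} and~\ref{thm:class}. For the second, we may assume $b=1$ by applying $D_b$. If $a^s=q\in\N$, the system for $a$ is a union of $s$ dilates of the system for $q$. After dividing $\psi$ by $\sqrt s$, it therefore suffices to treat $a=q\ge2$.

For a family $\Phi=\{\phi_i\}$, let $\|\Phi\|_*^2$ be the optimal Bessel bound of $\{D_{q^j}T_k\phi_i\}_{i,j,k}$. Then $\|\cdot\|_*$ is a norm. Suppose that $\sum_l|\hat\phi_i(\cdot+l)|^2\le\beta$ for each $i$, and that almost every point lies in at most $r$ of the sets $q^j\{\hat\phi_i\ne0\}$. Periodization and the Cauchy--Schwarz inequality then give
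\begin{equation}\label{eq:bes}
\|\Phi\|_*^2\le r\beta .
\end{equation}

\emph{Construction.} Fix $0<\delta<1/3$, and choose positive integers $R_n$ with
\[
\sum_n\frac1{R_n}\le\delta^2,\qquad\sum_n\Bigl(\frac{2(R_1+\dots+R_{n-1})}{R_n}\Bigr)^{1/2}\le\delta .
\]
Put $\ell_1=1$ and $j_0=0$. Recursively, choose $j_n>j_{n-1}$ with $12R_n\ell_n\le2^{-n}\delta^2q^{j_n}$, and let $L_n=(q-1)q^{j_n}$. Then choose an integer $s_n\ge L_n+2\ell_n$ such that, for some $h_n\in\N$,
\begin{equation}\label{eq:sn}
s_n+[-q^{j_n+1},q^{j_n+1}]\subset q^{h_n}(1+2^{-n},1+2^{1-n}),
\end{equation}
and put $\ell_{n+1}=s_n+L_n$. Write $\Z$ as a disjoint union of cosets $t_n+L_n\Z$, and define
\[
\hat\varphi_n(\gamma)=L_n^{-1/2}e^{-2\pi it_n\gamma/L_n}\chi_{[0,L_n)}(\gamma),\qquad\psi=\sum_nR_n^{-1/2}E_{s_n}\varphi_n .
\]
Let $u_n^+=q^{j_n}$ and $u_n^-=-q^{j_n+1}$. As modulations we take
\[
d_i=u_n^\pm+\nu\ell_n-s_n,\qquad i=(n,\pm,\nu),\quad0\le\nu<R_n .
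\]
We split $E_{d_i}\psi=\phi_i^0+\phi_i^1+\phi_i^2+\phi_i^3$. Here $\phi_i^2$ and $\phi_i^3$ come from the terms of $\psi$ with index smaller and larger than $n$, respectively. The $n$th term is $\phi_i^0+\phi_i^1$, where
\[
\phi_i^0=e^{2\pi it_n\nu\ell_n/L_n}R_n^{-1/2}E_{u_n^\pm}\varphi_n .
\]

\emph{The main part.} Up to unimodular constants, $D_{q^{j_n}}T_kE_{u_n^\pm}\varphi_n$ has Fourier transform
\[
(q-1)^{-1/2}e^{-2\pi i(t_n+kL_n)\gamma/(q-1)}
\]
on $[1,q)$ or $[-q,-1)$, according to the sign, and zero elsewhere. As $n$ and $k$ vary, we obtain the Fourier bases of these two intervals, whose dilates tile $\R$. So the functions $E_{u_n^\pm}\varphi_n$ generate an orthonormal basis. Consequently $\Phi^0=\{\phi_i^0\}$ generates a Parseval frame, with Calder\'on sum $\sum_n1/L_n\le\delta^2$.

\emph{The error terms.} The function $|\hat\phi_i^1|^2$ equals $(R_nL_n)^{-1}$ on two intervals of length $\nu\ell_n$ in $\{q^{j_n-1}\le|\gamma|<q^{j_n+2}\}$, and vanishes elsewhere. Applying \eqref{eq:bes} to each $i$ separately, we get
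\[
\|\Phi^1\|_*^2\le\sum_n2R_n\cdot3\cdot\frac{2\ell_n}{L_n}\le\delta^2 .
\]

The function $\hat\phi_i^2$ is supported in $d_i+[0,\ell_n)$. For fixed $n$ these intervals are disjoint and lie in $-s_n+[-q^{j_n+1},q^{j_n+1}]$. By \eqref{eq:sn}, all their dilates are disjoint, also for different $n$. Hence $\|\Phi^2\|_*^2\le\sum_n1/R_n\le\delta^2$.

Finally, fix $n'$. There are $2(R_1+\dots+R_{n'-1})$ indices $i$ with $n<n'$, and each satisfies $|d_i|\le2\ell_{n'}$. The $n'$th term of $E_{d_i}\psi$ thus has frequency support $[x,x+L_{n'})$ with $x\ge L_{n'}$. By \eqref{eq:bes}, it generates a system with Bessel bound $1/R_{n'}$. The triangle inequality in $n'$ gives $\|\Phi^3\|_*\le\delta$.

The system \eqref{eq:wp} therefore differs from a Parseval frame by a Bessel system with bound $9\delta^2$, so it is a frame with bounds $(1\pm3\delta)^2$. By Theorem~\ref{thm:HLW} and Minkowski's inequality, $S\le(\delta+3\delta)^2$. Taking $\delta$ small completes the proof.
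\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BL} M.~Bownik and J.~Lemvig, Wavelets for non-expanding dilations and the lattice counting estimate, \emph{Int. Math. Res. Not.} 2017, no.~23, 7264--7291.

\bibitem{BR} M.~Bownik and Z.~Rzeszotnik, The spectral function of shift-invariant spaces on general lattices, in \emph{Wavelets, Frames and Operator Theory}, Amer. Math. Soc., 2004, 49--59.

\bibitem{BR2} M.~Bownik and Z.~Rzeszotnik, Open problems in wavelet theory, in \emph{Operator Theory, Operator Algebras and Their Interactions with Geometry and Topology}, Birkh\"auser, 2020, 77--100.

\bibitem{BS} M.~Bownik and D.~Speegle, Simultaneous dilation and translation tilings of $\R^n$, \emph{Amer. J. Math.} 148 (2026), 473--503.

\bibitem{CHL} O.~Christensen, M.~Hasannasab and J.~Lemvig, Explicit constructions and properties of generalized shift-invariant systems in $L^2(\R)$, arXiv:1610.04067.

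\bibitem{CS} C.~K. Chui and X.~Shi, Inequalities of Littlewood--Paley type for frames and wavelets, \emph{SIAM J. Math. Anal.} 24 (1993), 263--277.

\bibitem{EV} U.~Enstad and J.~T. van Velthoven, On the Calder\'on sum formula for wavelet systems, arXiv:2602.10766.

\bibitem{FL} H.~F\"uhr and J.~Lemvig, System bandwidth and the existence of generalized shift-invariant frames, \emph{J. Funct. Anal.} 276 (2019), 563--601.

\bibitem{HLW} E.~Hern\'andez, D.~Labate and G.~Weiss, A unified characterization of reproducing systems generated by a finite family, II, \emph{J. Geom. Anal.} 12 (2002), 615--662.

\bibitem{IW} E.~J. Ionascu and Y.~Wang, Simultaneous translational and multiplicative tiling and wavelet sets in $\R^2$, \emph{Indiana Univ. Math. J.} 55 (2006), 1935--1949.

\bibitem{LSST} D.~Larson, E.~Schulz, D.~Speegle and K.~F. Taylor, Explicit cross-sections of singly generated group actions, in \emph{Harmonic Analysis and Applications}, Birkh\"auser, 2006, 209--230.

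\bibitem{La} R.~S. Laugesen, Translational averaging for completeness, characterization and oversampling of wavelets, \emph{Collect. Math.} 53 (2002), 211--249.

\bibitem{RS} A.~Ron and Z.~Shen, Generalized shift-invariant systems, \emph{Constr. Approx.} 22 (2005), 1--45.

\bibitem{Roth} K.~F. Roth, Rational approximations to algebraic numbers, \emph{Mathematika} 2 (1955), 1--20.

\bibitem{VV} J.~T. van Velthoven and F.~Voigtlaender, Wavelet orthonormal bases for nonexpansive dilations, arXiv:2609.08746.

\end{thebibliography}
\end{document}
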